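\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
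\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Primariness of free spaces]{On the primariness of Lipschitz-free spaces over Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space is \emph{primary} if, whenever it is the direct sum of two closed subspaces, one of them is isomorphic to the whole space. We prove that the Lipschitz-free space $\F(X)$ is primary if $X$ is finite dimensional, and also if $X$ is an Asplund space isomorphic to its hyperplanes. In particular, $\F(\R^n)$, $\F(\ell_2)$ and $\F(c_0)$ are primary. The case $X=\R$ is Enflo's theorem on $L_1$. More precisely, we show that every operator on one of these free spaces can be compressed to an operator arbitrarily close to a multiple of the identity on a complemented copy of the whole space.
\end{abstract}

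\maketitle

\section{Introduction}

Let $\F(X)$ be the Lipschitz-free space over a Banach space $X$ (see \S\ref{ss:free}). This space has many decompositions. It is isomorphic to its own $\ell_1$-sum by a theorem of Kaufmann \cite{Kaufmann}, and for separable $X$ it contains a complemented copy of $X$ by a theorem of Godefroy and Kalton \cite{GK}. It is natural to ask whether $\F(X)$ can be split into two summands neither of which is isomorphic to $\F(X)$. A space with no such splitting is called \emph{primary}.

Primariness is a classical problem of the isomorphic theory. It is known for $C[0,1]$ \cite{LP} and for $L_p$ \cite{Maurey,AEO}, and was obtained only recently for $L_1(L_p)$ \cite{LMMS} and $L_p(L_1)$ \cite{AA}, $1<p<\infty$; see \cite{AK} for a catalogue of examples. As $\F(\R)=L_1$, the case $X=\R$ of our question is settled by Enflo's theorem that $L_1$ is primary (see \cite{Maurey,ES,Kalton}). The known proofs use the Haar system or the lattice structure of $L_1$. These tools are lost in higher dimensions, since $\F(\R^2)$ does not even embed into $L_1$ \cite{NS}. As far as we know, the question has been open for $\R^n$ with $n\ge2$, for $\ell_2$ and for $c_0$. We refer to \cite{Aliaga} for the present state of the isomorphic theory of free spaces. Our main result answers the question in all these cases.

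\begin{theorem*}[Theorems~\ref{thm:asplund} and~\ref{thm:finite}]
Let $X\neq\{0\}$ be either a finite dimensional normed space or an Asplund space isomorphic to its closed hyperplanes. For every bounded operator $T$ on $\F(X)$ and every $\eps>0$, there are $\lambda\in\R$ and bounded operators $A,Q$ on $\F(X)$ such that
\[QA=\Id\quad\text{and}\quad\|QTA-\lambda\Id\|\le\eps.\]
Consequently, $\F(X)$ is primary and its algebra of operators has a unique maximal ideal.
\end{theorem*}

The theorem applies to all Hilbert spaces, to $c_0$, and to $\ell_p$ and $L_p$ for $1<p<\infty$. Known isomorphisms extend it to separable $C(K)$ spaces and to compact Riemannian manifolds (Corollaries~\ref{cor:classical} and~\ref{cor:manifolds}). Note that $\F(\R)$, $\F(\R^2)$ and $\F(\ell_2)$ are pairwise non-isomorphic \cite{NS,Mason}. Our method does not cover $X=\ell_1$ (see Remark~\ref{rem:limits}).

In Section~\ref{sec:asplund} we associate with $T$ a convex function on an open subset of $X$. Its derivative at a point of Fr\'echet differentiability provides the scalar $\lambda$. We then find thin boxes in $X$ on which the local part of $T-\lambda\Id$ is dominated by a single real function. This function increases along a cone and has small oscillation. Averaging along the axis of the cone makes the dominated part small in norm, at the cost of one dimension. The use of almost maximal directional derivatives is modelled on Preiss's differentiability theorem \cite{Preiss}.

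In Section~\ref{sec:finite} we treat finite dimensional spaces, where we cannot give up a dimension. The dominating function is steep only on a thin set. We cover this set by new boxes and iterate, and we keep the errors from accumulating by partially collapsing the thin sets, one coordinate direction at a time. The functions that do this are variants of the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. Collapsing sets of small length has been used for other purposes in the study of free spaces in \cite{AGPP} and \cite[\S3.3]{BGLMPS}.

\medskip
\noindent\textbf{AI usage statement.} The proofs and the text of this paper were produced by an AI system.

\section{Notation and preliminaries}

\subsection{Banach spaces and primariness}

Scalars are real, operators are bounded and linear, and $\N=\{0,1,\dots\}$. We write $\Op(E)$ for the algebra of operators on a Banach space $E$, and $T-\lambda$ for $T-\lambda\Id$. Balls $B(x,r)$ are closed, and $B_E=B(0,1)$. The map $\iota_j\colon E\to\ell_1(E)$ is the inclusion of the $j$-th coordinate.

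A Banach space is \emph{Asplund} if every continuous convex function on a nonempty open convex subset of it is Fr\'echet differentiable on a dense set. Reflexive spaces and spaces with separable dual are Asplund (see \cite[Chapter~2]{Phelps}).

\begin{definition}
A Banach space $E$ has the \emph{scalar reduction property} if for all $T\in\Op(E)$ and $\eps>0$ there are $\lambda\in\R$ and $A,Q\in\Op(E)$ such that $QA=\Id$ and $\|Q(T-\lambda)A\|\le\eps$.
\end{definition}

Conjugation by a fixed isomorphism changes $\eps$ by a fixed factor. Hence this property is an isomorphic invariant. For the same reason, it suffices to find $A\colon E_0\to E$ and $Q\colon E\to E_0$, where $E_0$ is a fixed space isomorphic to $E$. The following consequences are standard (compare \cite{DJ,LMMS,AK}).

\begin{proposition}\label{prop:consequences}
Let $E\ne\{0\}$ have the scalar reduction property.
\begin{enumerate}
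\item For every $T\in\Op(E)$, the identity of $E$ factors through $T$ or through $\Id-T$.
\item $\Op(E)$ has a unique maximal ideal.
\item If $E$ is isomorphic to $\ell_1(E)$, then $E$ is primary.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\eps=\frac14$. One of $|\lambda|$ and $|1-\lambda|$ is at least $\frac12$, so one of $QTA$ and $Q(\Id-T)A$ is invertible.

(2) Let $\mathcal M$ be the set of operators through which the identity does not factor. It contains every proper ideal and is stable under multiplication by operators on either side. If $V(T_1+T_2)U=\Id$, then (1) applied to $VT_1U$ shows that $T_1$ or $T_2$ is not in $\mathcal M$. So $\mathcal M$ is a proper ideal.

(3) Let $P$ be a projection on $E$. By (1), after replacing $P$ by $\Id-P$ if necessary, $VPU=\Id$ for some $U,V\in\Op(E)$. Then $PUV$ is a projection onto a subspace of $P(E)$ isomorphic to $E$. By Pe\l czy\'nski's decomposition method \cite[Theorem~2.2.3]{AlbiacKalton}, $P(E)$ is isomorphic to $E$.
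\end{proof}

\subsection{Lipschitz-free spaces}\label{ss:free}

Let $M$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant $\Lip(\cdot)$. The \emph{Lipschitz-free space} $\F(M)$ is the closed span of the evaluations $\delta_x$, $x\in M$, in $\Lip_0(M)^*$. We use the following basic facts, for which see \cite{GK,Weaver}.

The map $\delta\colon x\mapsto\delta_x$ is an isometry. If $G$ is a Lipschitz map from $M$ to a Banach space $E$, there is a unique operator $\F(M)\to E$ sending $\delta_x$ to $G(x)-G(0)$. We call it the \emph{linearization} of $G$; its norm is $\Lip(G)$. In particular, bi-Lipschitz equivalent spaces have isomorphic free spaces. For a Lipschitz function $f\colon M\to\R$ and $\mu\in\F(M)$, we write $\langle f,\mu\rangle$ for $\mu(f-f(0))$. If $f_k\to f$ pointwise and $\sup_k\Lip(f_k)<\infty$, then $\langle f_k,\mu\rangle\to\langle f,\mu\rangle$.

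\begin{theorem}[{\cite[Theorem~3.1 and Corollary~3.3]{Kaufmann}}]\label{thm:kaufmann}
For every Banach space $X$, the spaces $\F(X)$, $\F(B_X)$ and $\ell_1(\F(X))$ are isomorphic.
\end{theorem}

\subsection{Lipschitz maps on convex sets}

We denote by $\med(a,b,c)$ the median of three real numbers. The median of three $L$-Lipschitz functions is $L$-Lipschitz. The pointwise Lipschitz constant of a map $f$ is
\[\lip f(x)=\limsup_{y\to x}\frac{\|f(y)-f(x)\|}{\|y-x\|}.\]
The next three facts follow by restricting to segments. All maps are defined on a convex subset of a normed space.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If the maps $f_j$ are $L$-Lipschitz and the sets $\{f_j\ne0\}$ are pairwise disjoint, then $\sum_jf_j$ is $L$-Lipschitz.
\item\label{L2} Let $g$ be $1$-Lipschitz, and let $f$ be a Lipschitz map vanishing off an open convex set $N$. If $g+f$ is $1$-Lipschitz on $N$, then it is $1$-Lipschitz everywhere.
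\item\label{L3} If $\lip f\le L$ at every point, then $f$ is $L$-Lipschitz.
\end{enumerate}

\subsection{Dominated maps}

Our results do not depend on the choice of an equivalent norm on $X$. So from now on $X=\R\oplus_\infty Y$ for a Banach space $Y$. We write $x=(t(x),x')$ for $x\in X$, and $e=(1,0)$. For $\eta\in(0,1]$, we order $X$ by
\[x\le_\eta y\iff \eta\|y'-x'\|\le t(y)-t(x).\]
The positive cone becomes wider as $\eta$ decreases.

\begin{definition}
A map $H$ from $B_X$ to a Banach space is \emph{$(\eta,\eps)$-dominated} if there is a continuous function $\psi\colon B_X\to[0,\eps]$ such that
\[\|H(y)-H(x)\|\le\psi(y)-\psi(x)\quad\text{whenever }x,y\in B_X\text{ and }x\le_\eta y.\]
\end{definition}

Such a function $\psi$ is increasing for $\le_\eta$. Every $x\in B(z,d)$ satisfies $z-2de\le_\eta x\le_\eta z+2de$. Comparing $H(x)$ with $H(z-2de)$, we obtain
\begin{equation}\label{eq:diam}
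\diam H(B(z,d))\le2\big(\psi(z+2de)-\psi(z-2de)\big)\quad\text{whenever }B(z,2d)\sbs B_X.
\end{equation}

\section{Free spaces over Asplund spaces}\label{sec:asplund}

Throughout this section, $X=\R\oplus_\infty Y$ is an Asplund space, possibly finite dimensional, and $T\in\Op(\F(X))$ is fixed.

\subsection{A convex function associated with an operator}

For a Lipschitz function $g\colon X\to\R$ and $x,y\in X$, put
\[D_g(x,y)=\langle g,T(\delta_y-\delta_x)\rangle.\]
This quantity is linear in $g$ and continuous in $(x,y)$, and $D_g(x,y)+D_g(y,z)=D_g(x,z)$.

A segment $[x,y]$ has \emph{slope} $w\in Y$ if $y-x=\ell(1,w)$ for some $\ell>0$. We only use slopes with $\|w\|<1$, so $\ell$ is the length of the segment. A function $g\colon X\to\R$ is \emph{$p$-adapted} to $[x,y]$ if $\Lip(g)\le1$ and $g-pt$ is constant on a neighborhood of $[x,y]$. By compactness, this neighborhood may be taken to be an open convex set of the form $\{z:\dist(z,[x,y])<r\}$.

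On the open convex set $\Omega=\{(w,p)\in Y\times\R:\|w\|<1,\ |p|<\frac13\}$, define
\[S(w,p)=\sup\left\{\frac{D_g(x,y)}{\|y-x\|}:\ [x,y]\text{ has slope }w\text{ and }g\text{ is $p$-adapted to }[x,y]\right\}.\]
The function $pt$ is $p$-adapted to every segment, so $S$ is well defined and $|S|\le\|T\|$.

\begin{lemma}\label{lem:convex}
The function $S$ is convex and continuous on $\Omega$.
\end{lemma}

\begin{proof}
Since $S$ is bounded, it is enough to prove midpoint convexity. Let $(w_\pm,p_\pm)=(w\pm w_1,p\pm q)\in\Omega$, and note that $|q|<\frac13$. Let $[x,y]$ have slope $w$ and length $\ell$. Let $g$ be $p$-adapted to it, with $g-pt$ constant on a bounded open convex set $N\supseteq[x,y]$.

For $k\ge1$, consider the polygon $x=x_0,x_1,\dots,x_{2k}=y$ whose edges have length $\ell/(2k)$ and slopes alternately $w_+$ and $w_-$. It lies within distance $\ell/k$ of $[x,y]$. Let $\zeta_k\colon\R\to[-\ell/k,\ell/k]$ be a continuous periodic function which is affine on each interval $[t(x_{i-1}),t(x_i)]$, with derivative alternately $q$ and $-q$, and has period $\ell/k$. Put
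\[d=\tfrac12\dist(\cdot,X\setminus N)\quad\text{and}\quad f_k=\med(-d,\ \zeta_k\circ t,\ d).\]
Then $f_k$ is $\frac12$-Lipschitz, vanishes off $N$, and tends to $0$ uniformly. By \ref{L2}, $g+f_k$ is $1$-Lipschitz.

For large $k$, we have $f_k=\zeta_k\circ t$ near the polygon. Hence $g+f_k$ is $p_\pm$-adapted to every segment in the relative interior of an edge of slope $w_\pm$. We apply the definition of $S$ to these segments, pass to the whole edges by continuity, and sum. This gives
\[D_{g+f_k}(x,y)\le\tfrac\ell2\big(S(w_+,p_+)+S(w_-,p_-)\big).\]
It remains to let $k\to\infty$ and take the supremum over $[x,y]$ and $g$.
\end{proof}

As $Y\times\R$ is Asplund, $S$ is Fr\'echet differentiable at some $(w_0,p_0)\in\Omega$. We fix such a point, put $S_0=S(w_0,p_0)$, and write the derivative there as
\[(w,q)\mapsto y^*(w)+\lambda q,\qquad y^*\in Y^*,\ \lambda\in\R.\]
This defines the scalar $\lambda$. The next proposition is the central estimate of the paper. Its point is that the function $u$ does not depend on the test function $f$.

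\begin{proposition}[Domination]\label{prop:domination}
For every $\gamma>0$ there are a number $s\in(0,\frac18]$ with $\|w_0\|+s<1$, a segment $[a,b]$ of slope $w_0$, an open convex set $N\supseteq[a,b]$, and a Lipschitz function $u\colon X\to\R$ with the following properties.
\begin{enumerate}
\item $u(b)-u(a)\le2\gamma s\|b-a\|$.
\item Let $[x,y]\sbs N$ have slope in $B(w_0,s)$. Let $f\colon X\to\R$ be a $\frac14$-Lipschitz function that vanishes off $N$ and is $s$-Lipschitz on $[x,y]$. Then
\begin{equation}\label{eq:domination}
\langle f,(T-\lambda)(\delta_y-\delta_x)\rangle\le u(y)-u(x).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By differentiability, there is $s\in(0,\frac18]$ with $\|w_0\|+s<1$ and $|p_0|+s<\frac13$ such that
\begin{equation}\label{eq:taylor}
S(w_0+w,p_0+q)\le S_0+y^*(w)+\lambda q+\gamma s\quad\text{for }\|w\|\le s,\ |q|\le s.
\end{equation}
Next choose a segment $[a,b]$ of slope $w_0$ and a function $g$, $p_0$-adapted to it, with $D_g(a,b)\ge(S_0-\gamma s)\|b-a\|$. Let $N\supseteq[a,b]$ be a bounded open convex set on which $g-p_0t$ is constant. Define
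\[u(z)=(S_0+\gamma s)\,t(z)+y^*\big(z'-t(z)w_0\big)-\langle g,T\delta_z\rangle.\]
If $[x,y]$ has slope $w_0+w$ and length $\ell$, then
\begin{equation}\label{eq:u}
u(y)-u(x)=\ell\big(S_0+\gamma s+y^*(w)\big)-D_g(x,y).
\end{equation}
Taking $[x,y]=[a,b]$ gives (1).

Let $K=[x,y]\sbs N$ have slope $w_0+w$, with $\|w\|\le s$, and length $\ell$. We first prove \eqref{eq:domination} under different assumptions on $f$: it is $\frac23$-Lipschitz, it vanishes off $N$, and $f-qt$ is constant near $K$ for some $|q|\le s$. In this case $g+f$ is $(p_0+q)$-adapted to $K$, by \ref{L2}. So \eqref{eq:taylor} yields
\[D_g(x,y)+D_f(x,y)\le\ell\big(S_0+y^*(w)+\lambda q+\gamma s\big).\]
Since $f(y)-f(x)=q\ell$, this and \eqref{eq:u} give \eqref{eq:domination}.

Now let $f$ be as in (2), and divide $K$ into $k$ equal pieces. Let $\phi_k\colon\R\to\R$ be an $s$-Lipschitz function such that $\phi_k\circ t$ is affine on each piece and agrees with $f$ at its endpoints. Then
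\[|f-\phi_k\circ t|\le \frac{s\ell}k+\frac38\dist(\cdot,K)\quad\text{on }X.\]
Put
\[d_k=\tfrac12\big(\dist(\cdot,K)-\tfrac1k\big)^+\quad\text{and}\quad f_k=\med(\phi_k\circ t-d_k,\ f,\ \phi_k\circ t+d_k).\]
The function $f_k$ is $\frac58$-Lipschitz. It equals $\phi_k\circ t$ near $K$, and it equals $f$ wherever $\dist(\cdot,K)\ge(4+8s\ell)/k$. Hence $f_k\to f$ uniformly, and $f_k$ vanishes off $N$ for large $k$. The case already treated applies to $f_k$ on every segment in the relative interior of a piece. By continuity and summation, \eqref{eq:domination} holds for $f_k$ on $K$. We conclude by letting $k\to\infty$.
\end{proof}

\subsection{Localization}

We now place infinitely many disjoint thin boxes along $[a,b]$ and identify each of them with $B_X$. This identification has distortion of order $1/s$, which is compensated by the factor $s$ in Proposition~\ref{prop:domination}(1).

\begin{theorem}[Localization]\label{thm:local}
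For all $\eta\in(0,1]$ and $\eps>0$, there are an operator $Q_0\colon\F(X)\to\ell_1(\F(X))$ and maps $G_j\colon B_X\to\F(X)$, $j\in\N$, with $\sup_j\Lip(G_j)<\infty$, such that for every $j$:
\begin{enumerate}
\item $Q_0G_j(z)=\iota_j\delta_z$ for all $z\in B_X$;
\item the map $Q_0(T-\lambda)G_j$ is $(\eta,\eps)$-dominated.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:domination} with $\gamma=\eps\eta/288$, and put $v=(1,w_0)$. By part (1) of the proposition, the derivative of $u$ in the direction $v$ exists and is smaller than $3\gamma s$ on a subset of $[a,b]$ of positive length. Choose a strictly monotone sequence $(c_j)$ in this subset. Then choose $r_j>0$ so small that the balls $B(c_j,4r_j)$ are pairwise disjoint and contained in $N$, and
\begin{equation}\label{eq:cj}
u(c_j+2r_jv)-u(c_j-2r_jv)\le12\gamma sr_j.
\end{equation}
Define
\[\Lambda z=\big(t(z),\ t(z)w_0+s\eta z'\big),\qquad\Phi_j(z)=c_j+r_j\Lambda z,\qquad\theta=\frac{s\eta}{24}.\]
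Then $\|\Lambda\|\le2$, so $\Phi_j(2B_X)\sbs B(c_j,4r_j)$. Moreover,
\begin{equation}\label{eq:Lambda}
\|\Lambda^{-1}\|\le\frac2{s\eta}\qquad\text{and}\qquad\|\Lambda^{-1}(1,w)\|\le\frac1\eta\quad\text{for }w\in B(w_0,s).
\end{equation}

Let $\chi(z)=\min\{1,(2-\|z\|)^+\}$. The map $z\mapsto\chi(z)\delta_z$ is $3$-Lipschitz and vanishes off $2B_X$. Define $\beta_j\colon X\to\ell_1(\F(X))$ by
\[\beta_j(\Phi_j(z))=\theta r_j\,\chi(z)\,\iota_j\delta_z,\]
and let $\beta=\sum_j\beta_j$. By \eqref{eq:Lambda} and \ref{L1}, $\beta$ is $\frac14$-Lipschitz on $X$ and $s$-Lipschitz on each segment with slope in $B(w_0,s)$. It vanishes off $N$. Let $Q_0$ be the linearization of $\beta$, and put
\[G_j(z)=\frac{\delta_{\Phi_j(z)}-\delta_{c_j}}{\theta r_j}.\]
Then $\Lip(G_j)\le2/\theta$, and (1) holds.

To prove (2), let $x\le_\eta y$ be distinct points of $2B_X$. The segment $[\Phi_j(x),\Phi_j(y)]$ lies in $N$, and its slope is in $B(w_0,s)$. For every functional $\xi$ of norm at most one on $\ell_1(\F(X))$, the function $f=\xi\circ\beta$ satisfies the assumptions of Proposition~\ref{prop:domination}(2), and $\langle f,\mu\rangle=\xi(Q_0\mu)$ for all $\mu\in\F(X)$. Taking the supremum over $\xi$, we get
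\[\big\|Q_0(T-\lambda)(\delta_{\Phi_j(y)}-\delta_{\Phi_j(x)})\big\|\le u(\Phi_j(y))-u(\Phi_j(x)).\]
In particular, $u\circ\Phi_j$ is increasing on $2B_X$. Since $-2e\le_\eta z\le_\eta2e$ for $z\in B_X$, it follows from \eqref{eq:cj} that
\[\psi_j(z)=\frac{u(\Phi_j(z))-u(\Phi_j(-2e))}{\theta r_j}\]
maps $B_X$ into $[0,12\gamma s/\theta]=[0,\eps]$. This function witnesses (2).
\end{proof}

\subsection{Main results}

In infinite dimensions, one box is enough.

\begin{proposition}\label{prop:average}
Let $M=\frac12B_Y$. For every $\eps>0$, there are operators $A\colon\F(M)\to\F(X)$ and $Q\colon\F(X)\to\F(M)$ such that $QA=\Id$ and $\|Q(T-\lambda)A\|\le16\eps$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:local} with $\eta=1$. Let $A$ be the linearization of the Lipschitz map
\[L\colon M\to\F(X),\qquad L(y)=\int_{-1/2}^{1/2}G_0(r,y)\,dr.\]
Let $\pi\colon Y\to M$ be the radial retraction, which is $2$-Lipschitz. Let $Q_1\colon\ell_1(\F(X))\to\F(M)$ be the projection onto the $0$-th coordinate followed by the linearization of $z\mapsto\delta_{\pi(z')}$. Put $Q=Q_1Q_0$. Then $QL(y)=\delta_y$ for $y\in M$, so $QA=\Id$.

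Let $\psi$ dominate $H=Q_0(T-\lambda)G_0$. If $y,\tilde y\in M$ and $d=\|y-\tilde y\|\le\frac14$, then \eqref{eq:diam} gives
\[\int_{-1/2}^{1/2}\|H(r,y)-H(r,\tilde y)\|\,dr\le2\int_{-1/2}^{1/2}\big(\psi(r+2d,y)-\psi(r-2d,y)\big)\,dr\le8\eps d.\]
As $M$ is convex, $Q_0(T-\lambda)L$ is $8\eps$-Lipschitz. Its linearization is $Q_0(T-\lambda)A$, and $\|Q_1\|\le2$.
\end{proof}

\begin{theorem}\label{thm:asplund}
Let $X\ne\{0\}$ be an Asplund space isomorphic to its closed hyperplanes. Then $\F(X)$ has the scalar reduction property. Hence $\F(X)$ is primary and $\Op(\F(X))$ has a unique maximal ideal.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kaufmann}, $\F(\frac12B_Y)$ is isomorphic to $\F(Y)$, and therefore to $\F(X)$. So the first assertion follows from Proposition~\ref{prop:average}. The others follow from Proposition~\ref{prop:consequences} and Theorem~\ref{thm:kaufmann}.
\end{proof}

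\begin{corollary}\label{cor:classical}
The space $\F(X)$ is primary if $X$ is an infinite dimensional Hilbert space, $\ell_p$ or $L_p$ with $1<p<\infty$, $c_0$, or $C(K)$ with $K$ an infinite compact metric space.
\end{corollary}

\begin{proof}
Dutrieux and Ferenczi \cite{DF} proved that $\F(C(K))$ is isomorphic to $\F(c_0)$ for such $K$. All the other spaces satisfy the assumptions of Theorem~\ref{thm:asplund}.
\end{proof}

\begin{remark}
No basis or approximation property is involved. If $Z$ is any Banach space with separable dual, then Theorem~\ref{thm:asplund} applies to $Z\oplus\ell_2$. By \cite[Theorem~3.1]{GK}, it follows that $Z$ is isomorphic to a complemented subspace of a separable primary space, namely $\F(Z\oplus\ell_2)$.
\end{remark}

\begin{remark}\label{rem:limits}
The Asplund property was used only to find a point of Fr\'echet differentiability of $S$. We do not know how to avoid this step, and we leave open whether $\F(\ell_1)$ is primary. For an infinite dimensional Asplund space $X$ that is not isomorphic to its hyperplane $Y$, Proposition~\ref{prop:average} still shows that the identity of $\F(Y)$ factors through $T$ or $\Id-T$.
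\end{remark}

\section{Free spaces over finite dimensional spaces}\label{sec:finite}

In this section we prove the remaining part of the main result.

\begin{theorem}\label{thm:finite}
For every $n\ge1$, the space $\F(\R^n)$ has the scalar reduction property. Hence $\F(\R^n)$ is primary and $\Op(\F(\R^n))$ has a unique maximal ideal.
\end{theorem}

Kaufmann \cite{Kaufmann} showed that $\F(M)$ is isomorphic to $\F(\R^n)$ when $M$ is a subset of $\R^n$ with nonempty interior or a compact $n$-dimensional Riemannian manifold. So we obtain the following.

\begin{corollary}\label{cor:manifolds}
The space $\F(M)$ is primary if $M$ is a subset of $\R^n$ with nonempty interior or a compact Riemannian manifold of positive dimension.
\end{corollary}

From now on $X=\ell_\infty^n$, with unit vectors $e_1=e,e_2,\dots,e_n$, and ``a.e.'' refers to Lebesgue measure. We will deduce Theorem~\ref{thm:finite} from Theorem~\ref{thm:local} by gluing the maps $G_j$ together. We first put domination in a more convenient form.

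\begin{definition}
An \emph{$\eta$-pair} consists of two $2$-Lipschitz functions $\kappa,\omega\colon B_X\to[0,\eta]$ such that
\[0\le\partial_1\kappa\le1\ \text{ a.e.},\qquad\sum_{i\ne1}|\partial_i\kappa|\le\eta\ \text{ a.e.},\qquad\partial_1\kappa\ge\tfrac12\ \text{ a.e. on }\{\omega>0\}.\]
A continuous map $H$ from $B_X$ to a Banach space is \emph{$\tau$-controlled by $\omega$} if
\[\diam H(B(z,d))\le\tau\big(d+\omega(z)\big)\quad\text{whenever }B(z,2d)\sbs B_X.\]
\end{definition}

Thus $\omega(z)$ is a scale above which $H$ behaves near $z$ like a Lipschitz map, and the existence of $\kappa$ means that $\{\omega>0\}$ is thin in the direction $e_1$. An $L$-Lipschitz map is $2L$-controlled by any $\omega\ge0$.

\begin{lemma}\label{lem:pair}
Let $\tau>0$, and let $H$ be continuous and $(\eta,\eta\tau)$-dominated. Then there is an $\eta$-pair $(\kappa,\omega)$ such that $H$ is $8\tau$-controlled by $\omega$.
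\end{lemma}

\begin{proof}
We may assume $\tau=1$. Let $\psi\colon B_X\to[0,\eta]$ dominate $H$. The function $\nu(z)=(t(z)+\eta\|z'\|)^+$ is subadditive, and $\nu(z-w)=0$ exactly when $z\le_\eta w$. For $z\in B_X$, put
\[\psi_-(z)=\min_{w\in B_X}\big(\psi(w)+\nu(z-w)\big),\qquad\psi_+(z)=\max_{w\in B_X}\big(\psi(w)-\nu(w-z)\big).\]
Then $0\le\psi_-\le\psi\le\psi_+\le\eta$ and $\psi_\pm(z)-\psi_\pm(\tilde z)\le\nu(z-\tilde z)$. So the functions $\psi_\pm$ are $2$-Lipschitz, and a.e.\ they satisfy $0\le\partial_1\psi_\pm\le1$ and $\sum_{i\ne1}|\partial_i\psi_\pm|\le\eta$.

Let $z$ be an interior point with $\psi_-(z)<\psi(z)$, and let $w$ attain the minimum defining $\psi_-(z)$. Then $\nu(z-w)>0$, because otherwise $z\le_\eta w$ and $\psi(w)\ge\psi(z)$. Hence $\psi_-(z-re)\le\psi_-(z)-r$ for small $r>0$. It follows that $\partial_1\psi_-=1$ a.e.\ on $\{\psi_-<\psi\}$. Symmetrically, $\partial_1\psi_+=1$ a.e.\ on $\{\psi_+>\psi\}$. Therefore
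\[\kappa=\tfrac12(\psi_++\psi_-)\quad\text{and}\quad\omega=\tfrac12(\psi_+-\psi_-)\]
form an $\eta$-pair. Finally, if $B(z,2d)\sbs B_X$, then
\[\psi(z+2de)-\psi(z-2de)\le\big(\psi_+(z)+2d\big)-\big(\psi_-(z)-2d\big)=2\omega(z)+4d,\]
and we apply \eqref{eq:diam}.
\end{proof}

By a \emph{similarity of ratio $R$} we mean a map $z\mapsto x+RPz$, where $x\in X$, $R>0$ and $P$ is a linear isometry of $X$.

\begin{proposition}[Gluing]\label{prop:gluing}
There are $\eta\in(0,1]$ and $C_0<\infty$, depending only on $n$, with the following property. Let $(\kappa_j,\omega_j)$, $j\in\N$, be $\eta$-pairs. Then there are similarities $\varphi_j$, of ratios $R_j$, and a rule $\G$ as follows. Whenever $E$ is a Banach space, $\tau\ge0$, and $H_j\colon B_X\to E$ is $\tau$-controlled by $\omega_j$ for each $j$, the rule assigns to the sequence $H=(H_j)$ a map $\G H\colon B_X\to E$ such that:
\begin{enumerate}
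\item $\Lip(\G H)\le C_0\tau$.
\item $\G\big((VH_j)_j\big)=V\,\G H$ for every operator $V$ from $E$ to a Banach space.
\item If $f\colon X\to E$ is Lipschitz, $f(0)=0$, and $H_j=R_j^{-1}\big(f\circ\varphi_j-f(\varphi_j(0))\big)$ for all $j$, then $\G H=f$ on $B_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume $\eta\le\frac1{200}$; one more condition on $\eta$ appears in Step~2. The letter $C$ denotes constants that depend only on $n$.

Once $\varphi_j$ has been chosen, we put $x_j=\varphi_j(0)$ and transport our functions to $B(x_j,R_j)$:
\[\tilde\kappa_j=R_j\,\kappa_j\circ\varphi_j^{-1},\qquad\tilde\omega_j=R_j\,\omega_j\circ\varphi_j^{-1},\qquad h_j=R_j\,H_j\circ\varphi_j^{-1}.\]
The first two are $2$-Lipschitz with values in $[0,\eta R_j]$, and
\begin{equation}\label{eq:control}
\diam h_j(B(z,d))\le\tau\big(d+\tilde\omega_j(z)\big)\quad\text{whenever }B(z,2d)\sbs B(x_j,R_j).
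\end{equation}

\smallskip
\noindent\emph{Step 1: choice of the similarities.}
We construct $1$-Lipschitz functions $\rho_k\colon X\to[0,2^{-k}]$ and write $U_k=\{\rho_k>0\}$. Let $\rho_0=1$ and $\varphi_0(z)=10z$. Partition $\N\setminus\{0\}$ into infinite sets $I_1,I_2,\dots$.

Suppose that $\rho_{k-1}$ is given. Take a maximal family of points $x_j\in U_{k-1}$ such that the balls $B(x_j,r_j/3)$ are pairwise disjoint, where $r_j=\rho_{k-1}(x_j)/8$. The family is countable, so we may index it by a set $J_k\sbs I_k$. For $x\in U_{k-1}$, maximality gives $j\in J_k$ with
\[24\|x-x_j\|\le\rho_{k-1}(x)+\rho_{k-1}(x_j)\le16r_j+\|x-x_j\|.\]
So the balls $B(x_j,r_j)$ cover $U_{k-1}$. On $B(x_j,4r_j)$ we have $4r_j\le\rho_{k-1}\le12r_j$. Hence these larger balls lie in $U_{k-1}$, and two of them that meet have comparable radii. By comparing volumes, each of them meets at most $m$ of them, including itself, where $m$ depends only on $n$.

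Let $i(k)\in\{1,\dots,n\}$ be congruent to $k$ modulo $n$, and let $P_k$ exchange the coordinates $1$ and $i(k)$. For $j\in J_k$, put $R_j=100r_j$ and $\varphi_j(z)=x_j+R_jP_kz$. The indices in $I_k\setminus J_k$ will not be used, and for them $\varphi_j$ is the identity. For $j\in J_k$ and $l=1,2,3$, let
\[\chi_{j,l}(x)=\min\Big\{1,\Big(l+1-\frac{\|x-x_j\|}{r_j}\Big)^+\Big\}.\]
This function equals $1$ on $B(x_j,lr_j)$ and vanishes off $B(x_j,(l+1)r_j)$. Define
\[\rho_k=\frac1{10m}\sum_{j\in J_k}\chi_{j,2}\,\tilde\omega_j,\qquad v_k=\frac1{10m}\sum_{j\in J_k}\chi_{j,3}\,\tilde\kappa_j,\qquad\sigma_k(x)=x-v_k(x)e_{i(k)}.\]
Each product in these sums, extended by zero, is $\frac52$-Lipschitz and is bounded by $100\eta r_j\le r_j/2$. At any point, at most $m$ terms of each sum are nonzero. It follows that $\rho_k$ and $v_k$ are $\frac12$-Lipschitz, and that
\begin{equation}\label{eq:halving}
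0\le\rho_k\le\tfrac12\rho_{k-1},\qquad0\le v_k\le\tfrac12\rho_{k-1}.
\end{equation}
This completes the induction. Note that $U_k\sbs U_{k-1}$. Also, $\sigma_k$ is a bi-Lipschitz bijection of $X$ that fixes every point outside $U_{k-1}$, so $\sigma_k(U_{k-1})=U_{k-1}$.

\smallskip
\noindent\emph{Step 2: contraction.}
Differentiating $v_k$, we see that a.e.\ on $U_{k-1}$ the matrix $D\sigma_k$ is within $11\eta$, in operator norm, of the diagonal matrix $\Delta_k$ whose $i(k)$-th entry is
\[1-\frac1{10m}\sum_{j\in J_k}\chi_{j,3}\,\partial_{i(k)}\tilde\kappa_j\]
and whose other diagonal entries are $1$. If $x\in U_k$, there is $j\in J_k$ with $\tilde\omega_j(x)>0$ and $\chi_{j,3}(x)=1$. So a.e.\ on $U_k$ the displayed entry lies in $[0,1-\frac1{20m}]$.

We now require that $(1+11\eta)^n-1\le\frac1{40m}$, and we put $\vartheta=1-\frac1{40m}$. We claim that for $0\le l<k$,
\begin{equation}\label{eq:contraction}
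\|D(\sigma_{l+1}\circ\dots\circ\sigma_k)(x)\|\le2\vartheta^{\lfloor(k-l)/n\rfloor}\quad\text{for a.e. }x\in U_k.
\end{equation}
Indeed, bi-Lipschitz maps preserve null sets, so the chain rule holds a.e. Since $\sigma_i(U_i)\sbs U_{i-1}$, each factor $D\sigma_i$ is evaluated at a point of $U_i$. Any $n$ consecutive factors involve all $n$ coordinate directions, so the product of the corresponding matrices $\Delta_i$ has norm at most $1-\frac1{20m}$. Hence the product of these $n$ factors has norm at most $\vartheta$. The remaining factors, of which there are fewer than $n$, contribute at most $2$. This proves \eqref{eq:contraction}.

\smallskip
\noindent\emph{Step 3: local terms.}
For a continuous map $h$, let $M_kh(x)$ be the mean of $h$ over the cube $B(x,\rho_k(x))$, with $M_kh(x)=h(x)$ if $\rho_k(x)=0$. We claim that
\begin{equation}\label{eq:mean}
\lip(M_kh_j)(x)\le C\tau\quad\text{if }\ \|x-x_j\|+4\rho_k(x)<R_j\ \text{ and }\ \tilde\omega_j(x)\le10m\rho_k(x).
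\end{equation}
Let $y$ be close to $x$. Suppose first that $\rho_k(x)>0$. The uniform probability measures on $B(x,\rho_k(x))$ and $B(y,\rho_k(y))$ are supported in $B(x,2\rho_k(x))$, and they differ by at most $C\|x-y\|/\rho_k(x)$ in total variation. By \eqref{eq:control}, the image of that cube under $h_j$ has diameter at most $C\tau\rho_k(x)$, and the claim follows. If $\rho_k(x)=0$, then $\tilde\omega_j(x)=0$ and $B(y,\rho_k(y))\sbs B(x,2\|x-y\|)$. So \eqref{eq:control} gives $\|M_kh_j(y)-h_j(x)\|\le2\tau\|x-y\|$.

Let $\pi\colon X\to2B_X$ be the coordinatewise truncation, and put $W_0=(M_0h_0)\circ\pi$. By \eqref{eq:mean} and \ref{L3}, $\Lip(W_0)\le C\tau$.

For $k\ge1$ and $j\in J_k$, let $a_j=\chi_{j,1}/\sum_{i\in J_k}\chi_{i,1}$ on $U_{k-1}$, and $a_j=0$ elsewhere. These functions sum to $1$ on $U_{k-1}$. Each $a_j$ is $C/r_j$-Lipschitz and vanishes off $B(x_j,2r_j)$. Define
\[W_k=\sum_{j\in J_k}a_j\cdot\big[M_kh_j-(M_{k-1}h_j)\circ\sigma_k\big].\]
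To estimate the $j$-th bracket, let $x\in B(x_j,2r_j)$ and $z=\sigma_k(x)$. Then $6r_j\le\rho_{k-1}(x)\le10r_j$, so \eqref{eq:halving} gives
\[\rho_k(x)\le5r_j,\qquad\|z-x_j\|\le7r_j,\qquad3r_j\le\rho_{k-1}(z)\le15r_j.\]
We have $\tilde\omega_j(x)\le10m\rho_k(x)$ because $\chi_{j,2}(x)=1$. We also have $\tilde\omega_j(z)\le r_j\le\rho_{k-1}(z)$. Thus \eqref{eq:mean} applies to $M_kh_j$ at $x$ and to $M_{k-1}h_j$ at $z$. By \ref{L3}, the bracket is $C\tau$-Lipschitz on $B(x_j,2r_j)$. Both means are taken over subsets of $B(x_j,22r_j)$, so the bracket has norm at most $23\tau r_j$, by \eqref{eq:control}. Using the bounded overlap, we conclude that
\begin{equation}\label{eq:W}
\Lip(W_k)\le C\tau\qquad\text{and}\qquad\|W_k(x)\|\le C\tau\rho_{k-1}(x)\quad\text{for all }x\in X.
\end{equation}

\smallskip
\noindent\emph{Step 4: the glued map.}
Define Lipschitz maps $F_k\colon X\to E$ by
\[F_0=W_0,\qquad F_k=F_{k-1}\circ\sigma_k+W_k.\]
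We show that $\sup_k\Lip(F_k)\le C\tau$. After composing with a functional of norm one, we may assume for this purpose that $E=\R$. We have
\[F_k=W_k+\sum_{l<k}W_l\circ\sigma_{l+1}\circ\dots\circ\sigma_k.\]
By \eqref{eq:contraction} and Step~3, it follows that $\|DF_k\|\le C_1\tau$ a.e.\ on $U_k$, where $C_1$ depends only on $n$. Apply this to $F_{k-1}$. As $\sigma_k(U_{k-1})=U_{k-1}$, the recursion gives $\|DF_k\|\le(2C_1+C)\tau$ a.e.\ on $U_{k-1}$. Outside $U_{k-1}$ the functions $F_k$ and $F_{k-1}$ agree, and so their derivatives agree a.e.\ there. Therefore
\[\Lip(F_k)\le\max\{\Lip(F_{k-1}),(2C_1+C)\tau\},\]
which proves the uniform bound.

By this bound, \eqref{eq:halving} and \eqref{eq:W}, we have $\|F_k-F_{k-1}\|_\infty\le C\tau2^{-k}$. We define $\G H$ to be the restriction of $\lim_kF_k$ to $B_X$. Then (1) holds. Property (2) holds because all the formulas are linear in $H$, with coefficients that depend only on the pairs $(\kappa_j,\omega_j)$.

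Finally, let $H$ be as in (3). Then $h_j=f-f(x_j)$ on $B(x_j,R_j)$, and $h_0=f$. The constants $f(x_j)$ cancel in the brackets, so for $k\ge1$,
\[W_k=M_kf-(M_{k-1}f)\circ\sigma_k\]
on $U_{k-1}$. Outside $U_{k-1}$ both sides vanish. We have $F_0=M_0f$ on $2B_X$, and $\sigma_k$ moves points by at most $2^{-k}$. By induction, $F_k=M_kf$ on $(1+2^{-k})B_X$. Since $\rho_k\to0$ uniformly, $\G H=f$ on $B_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\eta$ and $C_0$ be given by Proposition~\ref{prop:gluing}. Fix $T\in\Op(\F(X))$ and $\tau>0$. Let $\lambda$, $Q_0$ and $G=(G_j)$ be given by Theorem~\ref{thm:local} with $\eps=\eta\tau$. By Lemma~\ref{lem:pair}, there are $\eta$-pairs $(\kappa_j,\omega_j)$ such that $H_j=Q_0(T-\lambda)G_j$ is $8\tau$-controlled by $\omega_j$. Let $\varphi_j$, $R_j$ and $\G$ be associated with these pairs.

The maps $G_j$ are uniformly Lipschitz, so $\G G\colon B_X\to\F(X)$ is defined and Lipschitz. Let $A\colon\F(B_X)\to\F(X)$ be its linearization. Let $\pi\colon X\to B_X$ be the coordinatewise truncation, and consider the $1$-Lipschitz map $f=\delta\circ\pi\colon X\to\F(B_X)$. The formula
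\[Q_1\iota_j\delta_z=R_j^{-1}\big(f(\varphi_j(z))-f(\varphi_j(0))\big)\]
defines an operator $Q_1\colon\ell_1(\F(X))\to\F(B_X)$ of norm at most one. Put $Q=Q_1Q_0$.

By Theorem~\ref{thm:local}(1), the sequence $(QG_j)$ has the form required in Proposition~\ref{prop:gluing}(3). Hence $Q\,\G G=\delta$ on $B_X$, that is, $QA=\Id$. Moreover, $Q_0(T-\lambda)\,\G G=\G H$ is $8C_0\tau$-Lipschitz, so
\[\|Q(T-\lambda)A\|\le8C_0\tau.\]
Since $\tau$ is arbitrary and $\F(B_X)$ is isomorphic to $\F(X)$, the space $\F(X)$ has the scalar reduction property. Proposition~\ref{prop:consequences} and Theorem~\ref{thm:kaufmann} give the remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Acuaviva and P. Acuaviva, \textit{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, preprint, arXiv:2607.17388.

\bibitem{AK} A. Acuaviva and T. Kania, \textit{Primariness and the primary factorisation property}, preprint, arXiv:2605.21711.

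\bibitem{ACP} G. Alberti, M. Cs\"ornyei and D. Preiss, \textit{Differentiability of Lipschitz functions, structure of null sets, and other problems}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), vol.~III, 1379--1394.

\bibitem{AlbiacKalton} F. Albiac and N.\,J. Kalton, \textit{Topics in Banach space theory}, Grad. Texts Math., vol.~233, Springer, New York, 2006.

\bibitem{Aliaga} R.\,J. Aliaga, \textit{Isomorphisms between Lipschitz and Lipschitz-free spaces}, preprint, arXiv:2612.39652.

\bibitem{AGPP} R.\,J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \textit{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc., \textbf{375} (2022), 3529--3567.

\bibitem{AEO} D. Alspach, P. Enflo and E. Odell, \textit{On the structure of separable $\mathcal L_p$ spaces $(1<p<\infty)$}, Studia Math., \textbf{60} (1977), 79--90.

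\bibitem{BGLMPS} B.\,M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and Th. Schlumprecht, \textit{On complementation and $L$-embedding of Lipschitz-free spaces in their biduals}, arXiv preprint, October 2026.

\bibitem{DJ} D. Dosev and W.\,B. Johnson, \textit{Commutators on $\ell_\infty$}, Bull. Lond. Math. Soc., \textbf{42} (2010), 155--169.

\bibitem{DF} Y. Dutrieux and V. Ferenczi, \textit{The Lipschitz free Banach spaces of $C(K)$-spaces}, Proc. Amer. Math. Soc., \textbf{134} (2006), 1039--1044.

\bibitem{ES} P. Enflo and T.\,W. Starbird, \textit{Subspaces of $L^1$ containing $L^1$}, Studia Math., \textbf{65} (1979), 203--225.

\bibitem{GK} G. Godefroy and N.\,J. Kalton, \textit{Lipschitz-free Banach spaces}, Studia Math., \textbf{159} (2003), 121--141.

\bibitem{Kalton} N.\,J. Kalton, \textit{The endomorphisms of $L_p$ $(0\le p\le1)$}, Indiana Univ. Math. J., \textbf{27} (1978), 353--381.

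\bibitem{Kaufmann} P.\,L. Kaufmann, \textit{Products of Lipschitz-free spaces and applications}, Studia Math., \textbf{226} (2015), 213--227.

\bibitem{LMMS} R. Lechner, P. Motakis, P.\,F.\,X. M\"uller and Th. Schlumprecht, \textit{The space $L_1(L_p)$ is primary for $1<p<\infty$}, Forum Math. Sigma, \textbf{10} (2022), e32.

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski, \textit{Contributions to the theory of the classical Banach spaces}, J. Funct. Anal., \textbf{8} (1971), 225--249.

\bibitem{Mason} F. Mason, \textit{The Dunford--Pettis property for Lipschitz-free spaces over $\R^n$}, preprint, arXiv:2609.28842.

\bibitem{Maurey} B. Maurey, \textit{Sous-espaces compl\'ement\'es de $L^p$, d'apr\`es P. Enflo}, S\'eminaire Maurey--Schwartz 1974--1975, Exp.~III, \'Ecole Polytechnique, Paris, 1975.

\bibitem{NS} A. Naor and G. Schechtman, \textit{Planar earthmover is not in $L_1$}, SIAM J. Comput., \textbf{37} (2007), 804--826.

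\bibitem{Phelps} R.\,R. Phelps, \textit{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Mathematics, vol.~1364, Springer-Verlag, Berlin, 1993.

\bibitem{Preiss} D. Preiss, \textit{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal., \textbf{91} (1990), 312--345.

\bibitem{Weaver} N. Weaver, \textit{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}
\end{document}
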